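\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\DeclareMathOperator{\ev}{ev}

\title[Cancellations in the Chevalley formula]{Unavoidable cancellations in the Chevalley formula in equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass{19L47, 14M15, 68Q17}

\begin{abstract}
In the $K$-theory of a flag variety, the product of a line bundle by a Schubert class has a cancellation-free expansion when the weight is dominant or antidominant. We prove that for $GL_n$ no other Weyl chamber has such a formula, unless $\NP=\PP$. We also show that every $\GapP$ function occurs as a Chevalley coefficient of the weight $(2,0,\ldots,2,0)$.
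\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be the variety of complete flags in $\mathbb{C}^n$, with the action of the diagonal torus $H\subset GL_n$. The classes $\cO_w^H$ of the structure sheaves of the Schubert varieties, $w\in S_n$, form a basis of the equivariant $K$-theory $K(H,X)$ over the representation ring $R[H]$. Each weight $\lambda\in\Z^n$ defines a line bundle $\cL_\lambda$. A Chevalley formula is a description of the coefficients $q_{w,v}^\lambda\in R[H]$ in
$$[\cL_\lambda]^H\,\cO_w^H=\sum_{v\in S_n}q_{w,v}^\lambda\,\cO_v^H .$$

For dominant $\lambda$ these coefficients are sums of characters \cite{mathieu}. They are counted by tableaux or by Lakshmibai--Seshadri paths, by the work of Fulton and Lascoux \cite{fl}, Pittie and Ram \cite{pr}, and Littelmann and Seshadri \cite{lise}. For antidominant $\lambda$ there is a similar rule with a global sign \cite{gr,lesh}. Willems \cite{wil} and Lenart and Postnikov \cite{lp} found formulas valid for every weight. These formulas have terms of both signs, and Willems points out the resulting cancellations as a drawback of his. Outside the two extreme chambers, cancellation-free rules are known for special weights, such as those of the standard representation \cite{lenart}.

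We determine the Weyl chambers on which the cancellations can be removed. As in \cite{pak}, a formula means a sum whose terms have polynomial size and can be recognized and evaluated in polynomial time. Our main result is that \emph{the dominant and antidominant chambers are the only ones with a cancellation-free Chevalley formula}, in equivariant or in ordinary $K$-theory, unless $\NP=\PP$. This equality would collapse the polynomial hierarchy to $\NP$. In particular the rule of Pittie and Ram cannot be extended across a single wall. The proof rests on an unconditional statement: every signed counting function is, up to a character, a Chevalley coefficient of the weight $(2,0,\ldots,2,0)$. This contrasts with the recent theorem of Hodges and Yin \cite{hy} that the structure constants of the cohomology of $X$ are in $\SP$. We do not settle the corresponding question for the product of two Schubert classes in $K(H,X)$.

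\medskip

Our tool is Willems' formula, a sum over the subwords of a reduced word. We apply it to pairs $(w,v)$ for which only one subword contributes. Williamson \cite{williamson} used such pairs to place prescribed compositions of divided differences inside a large symmetric group. We assemble our words from small gates, in the manner of Valiant \cite{valiant}. Near a wall we recover a coefficient as a product of averages, as Brightwell and Winkler \cite{bw} do for linear extensions. These averages are guessed and then verified, as in the work of Chan and Pak \cite{cp}. The model for an impossibility theorem of this kind is the one of Ikenmeyer, Pak and Panova \cite{ipp} for the characters of the symmetric group.

\medskip

Section~\ref{notation} fixes the notation, states Willems' formula and defines cancellation-free formulas.

Section~\ref{diagrams} introduces the wiring diagrams for which the formula has a single term (Proposition~\ref{single}).

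Section~\ref{universal} treats the weight $(2,0,\ldots,2,0)$ (Theorem~\ref{universality}).

Section~\ref{model} treats four chambers whose weights are monotone except for one entry.

Section~\ref{chambers} reduces all other chambers to these and proves the main theorem (Theorem~\ref{main}).

Section~\ref{classical} deals with the other classical groups (Theorem~\ref{BCD}).

\section{Preliminaries and notation}\label{notation}

\subsection{Chevalley coefficients}

Let $B\subset GL_n$ be the upper triangular subgroup, so that $X=GL_n/B$. The class $\cO_w^H$ is that of the closure of $BwB/B$, which has dimension $l(w)$. We set $\cL_\lambda=GL_n\times^B\mathbb{C}_{-\lambda}$ and write $z^\mu$ for the class of $\mathbb{C}_{-\mu}$ in $R[H]=\Z[z_1^{\pm1},\ldots,z_n^{\pm1}]$. With these signs, dominant weights give globally generated line bundles.

Let $q_{w,v}^\lambda(\mu)\in\Z$ be the coefficient of $z^\mu$ in $q_{w,v}^\lambda$. Let $\ev:R[H]\to\Z$ be evaluation at $z=1$. The integers
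$$c_{w,v}^\lambda=\ev(q_{w,v}^\lambda)$$
are the Chevalley coefficients of ordinary $K$-theory.

The dominant chamber is $C_n^+=\{\lambda\in\Z^n:\lambda_1\geq\cdots\geq\lambda_n\}$. A \emph{chamber} is a set $uC_n^+$ with $u\in S_n$. We put $\rho=(n-1,\ldots,1,0)$.

\subsection{Willems' formula}

For integers $a$ and $p$, the symbol $\sum_{y=a}^{p-1}$ stands for $0$ if $p=a$ and for $-\sum_{y=p}^{a-1}$ if $p<a$. Summation formulas for polynomials then hold for all $a$ and $p$. For $1\leq i<n$, define two operators on $R[H]$, linear over the variables other than $z_i$ and $z_{i+1}$, by
\begin{equation}\label{operators}
T_i^1(z_i^pz_{i+1}^a)=z_i^az_{i+1}^p,\qquad
T_i^0(z_i^pz_{i+1}^a)=\sum_{y=a}^{p-1}z_i^{p+a-y}z_{i+1}^y .
\end{equation}
All exponents on the right lie between $a$ and $p$, and
\begin{equation}\label{evT}
\ev T_i^0(z^\mu)=\mu_i-\mu_{i+1}.
\end{equation}

A word $(i_1,\ldots,i_N)$ represents the permutation $s_{i_N}\cdots s_{i_1}$, so its first letter acts first. For $\epsilon\in\{0,1\}^N$, the Demazure product $\delta(\epsilon)\in S_n$ is defined as follows. Start from the identity. For $t=1,\ldots,N$, multiply on the left by $s_{i_t}$ if $\epsilon_t=1$ and if this increases the length.

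\begin{theo}[{\cite[Theorem 4]{wil}}]\label{willems}
If $(i_1,\ldots,i_N)$ is a reduced word for $w$, then for all $v$ and $\lambda$,
$$q_{w,v}^\lambda=\sum_{\epsilon\,:\,\delta(\epsilon)=v}T_{i_N}^{\epsilon_N}\cdots T_{i_1}^{\epsilon_1}(z^\lambda).$$
\end{theo}

The formula holds for every root system, with $T_i^1=s_i$ and $T_i^0f=(f-s_if)/(1-z^{-\alpha_i})$.

\subsection{Cancellation-free formulas}

An integer-valued function $Q$ on binary strings is in $\GapP$ if
\begin{equation}\label{gap}
Q(x)=\sum_{y\in\{0,1\}^{p(|x|)}}\tau(x,y),
\end{equation}
where $p$ is a polynomial and $\tau$ is integer-valued and computable in polynomial time. Equivalently, $Q$ is the difference of two functions in $\SP$. The class $\PP$ consists of the sets $\{x:Q(x)>0\}$ with $Q\in\GapP$, and it contains $\NP$ and $\coNP$ (see \cite{ffk}). Hence $\NP=\PP$ implies $\NP=\coNP$.

\begin{defi}
The expression (\ref{gap}) is \emph{cancellation-free} if, for each $x$, its nonzero terms all have the same sign. The function $Q$ \emph{has sign certificates} if the sets $\{x:Q(x)>0\}$ and $\{x:Q(x)<0\}$ are in $\NP$.
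\end{defi}

A function with a cancellation-free formula has sign certificates, since any nonzero term is one. We shall rule out this weaker property.

A \emph{sequence of chambers} is a sequence $C_n=u_nC_n^+$ with $u_n$ computable in time polynomial in $n$. The \emph{ordinary} and the \emph{equivariant coefficients on} $(C_n)$ are the functions
$$(n,w,v,\lambda)\mapsto c_{w,v}^\lambda,\qquad (n,w,v,\lambda,\mu)\mapsto q_{w,v}^\lambda(\mu)\qquad(\lambda\in C_n),$$
extended by zero to all other inputs. Permutations are given in one-line notation and weights in binary. Both functions are in $\GapP$ by Theorem~\ref{willems}. In the equivariant case different characters may carry different signs.

\begin{rema}\label{LS}
On $(C_n^+)$ and on $(-C_n^+)$ both functions have sign certificates. Let $\lambda$ be dominant, with stabilizer $W_\lambda$. A Lakshmibai--Seshadri path $\pi$ of shape $\lambda$ has a decreasing sequence of directions in $S_n/W_\lambda$. By \cite{pr,gr,lesh}, $q_{w,v}^\lambda$ is the sum of $z^{\pi(1)}$ over the paths whose directions have successive maximal lifts leading down from $w$ to $v$. Likewise $(-1)^{l(w)-l(v)}q_{w,v}^{-\lambda}$ is the sum of $z^{-\pi(1)}$ over the paths whose successive minimal lifts lead up from $v$ to $w$. A path has at most $\binom n2+1$ directions, and the denominator of each break point divides a nonzero difference $\lambda_i-\lambda_j$. So a path, together with its Bruhat chains and its lifts, is a certificate of polynomial size.
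\end{rema}

\section{Wiring diagrams}\label{diagrams}

\subsection{Definition}

A \emph{diagram} $\cD$ on $n$ strands is a word $(i_1,\ldots,i_N)$ together with some $\epsilon\in\{0,1\}^N$. The strands start in positions $1,\ldots,n$, from left to right. At time $t$ the strands in positions $i_t$ and $i_t+1$ meet. They \emph{cross} and exchange their positions if $\epsilon_t=1$. They \emph{touch} and keep their positions if $\epsilon_t=0$. We write
$$\cD(z^\lambda)=T_{i_N}^{\epsilon_N}\cdots T_{i_1}^{\epsilon_1}(z^\lambda).$$
In a monomial, we regard the exponent of $z_i$ as carried by the strand in position $i$. A crossing does not change the exponent carried by any strand.

\begin{defi}
A diagram is \emph{clean} if
\begin{enumerate}
\item[$(i)$] its word is reduced,
\item[$(ii)$] two strands cross at most once,
\item[$(iii)$] two strands which touch never cross.
\end{enumerate}
\end{defi}

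Condition $(i)$ means that $(ii)$ holds after all touches are replaced by crossings. An initial segment of a clean diagram is clean.

\begin{prop}\label{single}
Let $\cD$ be a clean diagram, let $w$ be the permutation represented by its word, and let $v=\delta(\epsilon)$. Then $q_{w,v}^\lambda=\cD(z^\lambda)$ for all $\lambda$.
\end{prop}

\begin{proof}
By Theorem~\ref{willems} it suffices to show that $\delta(\epsilon')=v$ implies $\epsilon'=\epsilon$. We use the flips of subword complexes \cite{km,pp}.

Suppose that $\delta(\epsilon')=v$ and $\epsilon'\neq\epsilon$, and let $t$ be the first index where they differ. The two strands meeting at time $t$ have not crossed before, by $(ii)$ and $(iii)$. If $\epsilon_t=0$ and $\epsilon'_t=1$, they form an inversion of $\delta(\epsilon')$, since the Demazure product never removes an inversion. This contradicts $(iii)$. Therefore
\begin{equation}\label{first}
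\epsilon_t=1\quad\text{and}\quad\epsilon'_t=0.
\end{equation}

Assume now that $\epsilon'$ selects a reduced word for $v$, and choose it with $t$ as large as possible. The two strands meeting at time $t$ form an inversion of $v$. So in the diagram of $\epsilon'$ they touch at time $t$ and cross at some time $t'>t$. Exchange this touch and this crossing. The result again selects a reduced word for $v$ and agrees with $\epsilon$ up to time $t$. By the choice of $t$ it equals $\epsilon$, and this contradicts $(iii)$.

Thus $\epsilon$ is the only reduced subword for $v$. Any $\epsilon'$ with $\delta(\epsilon')=v$ contains a reduced subword for $v$, so it contains $\epsilon$. By (\ref{first}) it equals $\epsilon$.
\end{proof}

\begin{exem}\label{gate}
Take four strands and three touches, with word $(1,3,2)$. Since $T_1^0(z_1^2)=z_1^2+z_1z_2$, we have
$$T_3^0T_1^0(z^{2020})=z^{2020}+z^{2011}+z^{1120}+z^{1111}.$$
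Applying $T_2^0$ gives
\begin{equation}\label{gateformula}
q_{s_2s_3s_1,\,1}^{(2,0,2,0)}=-z^{2110}-z^{2200}-z^{2101}-z^{1210}.
\end{equation}
With two touches and word $(2,3)$ we get instead
\begin{equation}\label{minus}
T_3^0T_2^0(z^{2020})=-z^{2110}.
\end{equation}
\end{exem}

\subsection{Attaching strands}

Let $\cD$ be a clean diagram on $m$ strands, and let $S$ be the strand ending in position $i$. To \emph{attach a strand to $S$ from the right}, add a strand in position $m+1$ which is idle during $\cD$. Then append crossings with letters $m,m-1,\ldots,i+1$ and a touch with letter $i$.

The appended steps make the new strand meet each old strand at most once, and they involve no other pair. The same is true when all touches are replaced by crossings. So the new diagram is clean. Attaching from the left is defined symmetrically.

\begin{lemm}\label{quadratic}
Let $\cD$ be a clean diagram on $m$ strands and let $1\leq i\leq m$. One can compute in polynomial time elements $w,v,w',v'$ of $S_{m+3}$ with the following property. Let $\lambda\in\Z^m$ and write $\cD(z^\lambda)=\sum_\mu f_\mu z^\mu$. For integers $a,b,r$ with $r+b=2h+1$ odd, put
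$$\Phi=\sum_\mu f_\mu\sum_{y=a}^{\mu_i-1}(y-r)(y-b).$$
Then
$$c_{w,v}^{(\lambda,\,a,\,r,\,h)}=\tfrac12\Phi,\qquad c_{w',v'}^{(h+1,\,\lambda,\,a,\,r)}=-\tfrac12\Phi .$$
\end{lemm}

\begin{proof}
Attach a strand $S_1$ with exponent $a$, from the right, to the strand ending in position $i$. Then attach a strand $S_2$ with exponent $r$, from the right, to $S_1$. By (\ref{operators}), the monomials of the result are indexed by the signed sum
$$\sum_\mu f_\mu\sum_{y=a}^{\mu_i-1}\ \sum_{y'=r}^{y-1},$$
where $S_2$ carries the exponent $y'$ and $S_1$ carries $y+r-y'$.

For the first identity, attach a strand with exponent $h$ to $S_2$ from the right. For the second, attach a strand with exponent $h+1$ to $S_1$ from the left. We conclude by Proposition~\ref{single}, by (\ref{evT}), and by
\begin{align*}
\sum_{y'=r}^{y-1}(y'-h)&=\tfrac12(y-r)(y-b),\\
\sum_{y'=r}^{y-1}\big(h+1-(y+r-y')\big)&=-\tfrac12(y-r)(y-b).\qedhere
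\end{align*}
\end{proof}

\section{The weight $(2,0,\ldots,2,0)$}\label{universal}

\subsection{Networks}

A \emph{network} consists of two disjoint finite sets of Boolean variables, called \emph{high} and \emph{low}, and a list of $g$ \emph{gates}. A gate is a pair formed by a literal of a high variable and a literal of a low variable. Repetitions are allowed. We require each variable to occur at least once positively and at least once negatively.

Let $o(\xi)$ be the number of occurrences of the variable $\xi$. An assignment of the variables is \emph{admissible} if no gate has both literals true. The \emph{value} of the network is
$$Z=\sum_{\text{admissible assignments}}\ \prod_{\xi\text{ true}}(-1)^{o(\xi)} .$$

\begin{prop}\label{network}
From a network one can construct in polynomial time a clean diagram $\cD$ and a weight $\mu$ such that
$$\cD(z^{(2,0,\ldots,2,0)})=Z\,z^\mu .$$
\end{prop}

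\begin{proof}
Each gate receives four consecutive strands. The first two belong to its high literal and the last two to its low literal. If $A$ is an occurrence of a variable, we denote its two strands by $A^-$ and $A^+$, from left to right.

\smallskip

\emph{The links.} Consider a variable with positive occurrences $A_1,\ldots,A_k$ and negative occurrences $B_1,\ldots,B_l$. We group their strands into $k+l$ pairs, called links, listed in the following order:
\begin{gather*}
\{A_1^-,B_1^-\},\qquad\{A_j^+,A_{j+1}^-\}\quad(j=1,\ldots,k-1),\\
\{B_j^+,B_{j+1}^-\}\quad(j=1,\ldots,l-1),\qquad\{A_k^+,B_l^+\}.
\end{gather*}
Concatenate these lists, with all high variables before all low variables. Every strand lies in exactly one link. The two strands of a link belong to different gates. The four strands of a gate, read from left to right, lie in links which appear in this order in the list.

\smallskip

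\emph{The diagram.} It has three stages.
\begin{enumerate}
\item[(a)] On each gate, perform the three touches of Example~\ref{gate}.
\item[(b)] By crossings along a reduced word, arrange the strands in the order of the list of links. Within a link, put the strand of the earlier gate on the left.
\item[(c)] Let the two strands of each link touch.
\end{enumerate}
Stage (b) preserves the order within each gate and within each link. This gives conditions $(ii)$ and $(iii)$.

For $(i)$, replace all touches by crossings. Two strands of the same gate can then cross only in stage (a), where the word is reduced. Two strands of different gates cross at most once in stage (b). If they meet in stage (c), the one from the earlier gate is still on the left, so they have not crossed before. The diagram is therefore clean.

\smallskip

\emph{Its polynomial.} Subtract $(1,1,0,0)$ from the four exponents of each gate after stage (a). By (\ref{gateformula}) each strand then carries a bit, and each gate is in one of the states
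$$1010,\qquad 1100,\qquad 1001,\qquad 0110,$$
always with coefficient $-1$. The same number has been subtracted from the two strands of a link. By (\ref{operators}), stage (c) acts on the bits of a link by
$$00\mapsto0,\qquad 11\mapsto 0,\qquad 10\mapsto 10,\qquad 01\mapsto-10 .$$
So a choice of states survives exactly when each link has one bit equal to $1$. All surviving choices give the same monomial $z^\mu$, up to sign.

There are $g$ links of high variables. Hence in a surviving choice exactly $g$ strands of high literals have bit $1$. Every state contributes at least one such strand, so the state $1100$ does not occur. The three remaining states are the vectors $(1-\beta,\beta,1-\beta',\beta')$ with $\beta,\beta'\in\{0,1\}$ and $\beta\beta'=0$.

Read $\beta$ and $\beta'$ as the truth values of the two literals of the gate. The links of a variable then say that its positive occurrences all have one value and its negative occurrences all have the opposite value. Thus surviving choices correspond bijectively to admissible assignments.

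Any assignment, admissible or not, determines bits on all strands, and so a sign for each link. Changing the value of $\xi$ reverses the signs of its $o(\xi)$ links. The polynomial of the diagram is therefore $\eta Zz^\mu$, where $\eta$ is $(-1)^g$ times the product of the signs of the links when all variables are false. If $\eta=-1$, we add four strands on the right and apply (\ref{minus}) to them.
\end{proof}

\begin{exem}
Take a high variable $x$, a low variable $y$, and the gates $(x,y)$ and $(\neg x,\neg y)$. There are two admissible assignments and $Z=2$. Stage (b) interleaves the two gates, and $\eta=1$. We obtain $w,v\in S_8$ with
$$q_{w,v}^{(2,0,2,0,2,0,2,0)}=2\,z^{(2,1,2,1,1,0,1,0)}.$$
\end{exem}

\subsection{Universality}

\begin{theo}\label{universality}
Let $F\in\GapP$. From an input $x$ one can compute in polynomial time an even integer $n$, permutations $w,v\in S_n$ and a weight $\mu$ such that
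$$q_{w,v}^{(2,0,\ldots,2,0)}=F(x)\,z^\mu .$$
The pair $(w,v)$ comes from a clean diagram, which is also computed.
\end{theo}

\begin{proof}
Write $F$ as a difference of two $\SP$ functions, and use a Boolean variable $x_1$ to choose between them. The parsimonious form of the Cook--Levin theorem gives a formula $\varphi(x_1,\ldots,x_k)$ in conjunctive normal form, with nonempty clauses $K_1,\ldots,K_l$, such that $F(x)$ is the sum of $(-1)^{x_1}$ over its satisfying assignments.

Take high variables $x_0,x_1,\ldots,x_k$, low variables $y_0,y_1,\ldots,y_l$, and the following gates.
\begin{enumerate}
\item[(1)] The gate $(\ell,y_j)$, for each $j\geq1$ and each literal $\ell$ of $K_j$.
\item[(2)] One or two copies of $(x_0,\neg y_j)$ for each $j\geq1$, so that $o(y_j)$ is odd.
\item[(3)] The gate $(x_0,\neg y_0)$, and the gates $(x_i,y_0)$ and $(\neg x_i,y_0)$ for each $i\geq0$.
\item[(4)] A further copy of $(x_i,y_0)$ where needed, so that $o(x_1)$ is odd and $o(x_i)$ is even for $i\geq2$.
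\end{enumerate}
Every variable occurs both positively and negatively. The gates (3) force $y_0$ to be false, and then $x_0$ to be false. After this the gates (2), (3) and (4) impose no condition.

Fix the values of $x_1,\ldots,x_k$. The gates (1) allow $y_j$ to be true exactly when $K_j$ is false. So the signed sum over $y_j$ is $1$ if $K_j$ is true and $0$ otherwise. It follows that $Z=F(x)$, and we apply Propositions~\ref{network} and~\ref{single}.
\end{proof}

\begin{coro}\label{small}
For the weights $\lambda=(2,0,\ldots,2,0)$, neither $c_{w,v}^\lambda$ nor $q_{w,v}^\lambda(\mu)$ has sign certificates, unless $\NP=\PP$.
\end{coro}

\begin{proof}
By Theorem~\ref{universality}, sign certificates would put $\{x:F(x)>0\}$ in $\NP$ for every $F\in\GapP$.
\end{proof}

\begin{rema}
For these weights the terms of the formulas of \cite{wil} and \cite{lp} have size polynomial in $n$. So, unless $\NP=\PP$, no sign-reversing involution computable in polynomial time removes all cancellations from either formula.
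\end{rema}

\section{Weights with one misplaced entry}\label{model}

For $n\geq3$ we define the chambers
\begin{align*}
C_n^{\mathrm{I}}&=\{\lambda:\lambda_1\geq\cdots\geq\lambda_{n-2}\geq\lambda_n\geq\lambda_{n-1}\},\\
C_n^{\mathrm{II}}&=\{\lambda:\lambda_n\geq\lambda_1\geq\cdots\geq\lambda_{n-1}\}.
\end{align*}
The first shares a wall with $C_n^+$. The \emph{model chambers} are $\kappa C_n^{\mathrm{I}}$ and $\kappa C_n^{\mathrm{II}}$, where $\kappa=\pm1$. In a sequence of model chambers, the sign $\kappa$ and the type (I or II) may depend on $n$.

\subsection{Average exponents}

\begin{lemm}\label{mean}
Suppose that the ordinary coefficients on a sequence $(C_n)$ of model chambers have sign certificates. Then there is a nondeterministic polynomial-time algorithm with the following property.

Its input is a clean diagram $\cD$ on $m$ strands, an index $i$, and a weight $\lambda\in\kappa C_m^+$, where $\kappa$ is the sign of $C_{m+3}$. Write
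$$\cD(z^\lambda)=\sum_\mu f_\mu z^\mu,\qquad D=\sum_\mu f_\mu,\qquad M=\sum_\mu f_\mu\mu_i .$$
If $D\neq0$, then some branch accepts, and every accepting branch outputs $M/D$.
\end{lemm}

\begin{proof}
Let $d$ be the number of touches of $\cD$ and let $\Lambda=\max(1,|\lambda_1|,\ldots,|\lambda_m|)$. All exponents stay in $[-\Lambda,\Lambda]$. Each touch multiplies the sum of the absolute values of the coefficients by at most $2\Lambda$. Choose an even integer $R\geq(2\Lambda)^d(\Lambda+1)^3$, of polynomial bit size and larger than a suitable absolute constant. Then
$$\sum_\mu|f_\mu|\,(|\mu_i|+1)^3\leq R .$$
The constants implied by the symbols $O(\cdot)$ below are absolute.

Put $\sigma=-\kappa$ if $C_{m+3}$ has type I, and $\sigma=\kappa$ if it has type II. We apply Lemma~\ref{quadratic} with
$$a=-\kappa R^7,\qquad \theta=-\sigma R,\qquad b=\tfrac a2+\theta .$$
Call an integer $r$ \emph{allowed} if $r+b$ is odd and $\sigma r\geq R^{11}$. For such $r$ we have $h=r/2+O(R^7)$. So $(\lambda,a,r,h)\in C_{m+3}$ in type I, and $(h+1,\lambda,a,r)\in C_{m+3}$ in type II. Hence the sign of $\Phi=\Phi(r)$ can be certified whenever $r$ is allowed and $\Phi(r)\neq0$.

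\smallskip

We next locate the zero of $\Phi$. For $k=0,1,2$ put
$$F_k=\sum_\mu f_\mu\sum_{y=a}^{\mu_i-1}y^k,\qquad E_k=\sum_\mu f_\mu\sum_{y=0}^{\mu_i-1}y^k .$$
The integers $D$, $M$, $E_1$, $E_2$ have absolute value at most $R$, and
$$F_0=M-aD,\qquad F_1=E_1-D\,\frac{a^2-a}{2},\qquad F_2=E_2-D\,\frac{2a^3-3a^2+a}{6}.$$
We have $\Phi(r)=(F_2-bF_1)-r(F_1-bF_0)$.

Let $\Delta=M-(2\theta+1)D$. Since $|M/D|\leq R$, we have
$$R-1\leq\sigma\Delta/D\leq3R+1 .$$
In particular $\Delta$ is a nonzero integer. Substitution gives
\begin{align*}
F_1-bF_0&=-\tfrac12a\Delta+E_1-\theta M=-\tfrac12a\Delta\,\big(1+O(R^{-5})\big),\\
F_2-bF_1&=-\tfrac1{12}a^3D+O(R^2a^2)=-\tfrac1{12}a^3D\,\big(1+O(R^{-5})\big).
\end{align*}
Thus $\Phi$ is a nonconstant affine function of $r$, with zero
\begin{equation}\label{root}
r_0=\frac{a^2}{6}\cdot\frac D\Delta\,\big(1+O(R^{-5})\big).
\end{equation}
For large $R$ this gives $\sigma r_0\geq R^{12}$.

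\smallskip

The algorithm guesses $r$ such that $r$ and $r+4$ are allowed, together with certificates that $\Phi(r)$ and $\Phi(r+4)$ have opposite signs. Such a guess exists, because the open interval $(r_0-4,r_0)$ contains integers of both parities. Every correct guess satisfies $|r-r_0|<4$. By (\ref{root}),
$$\frac{a^2}{6r}=\frac\Delta D\,\big(1+O(R^{-5})\big)=\frac\Delta D+O(R^{-4}).$$
Distinct fractions with denominators at most $R$ differ by at least $R^{-2}$. So $\Delta/D$ is the only such fraction at distance less than $\frac12R^{-2}$ from $a^2/(6r)$. The algorithm guesses this fraction, checks the distance, and outputs $\Delta/D+2\theta+1=M/D$.
\end{proof}

\subsection{Ordinary $K$-theory}

\begin{lemm}\label{polynomial}
Let $v\leq w$ in the Bruhat order and let $\lambda$ be a weight. The function $t\mapsto c_{w,v}^{\lambda+t\rho}$ on $\Z$ is a nonzero polynomial of degree $l(w)-l(v)$.
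\end{lemm}

\begin{proof}
In the ordinary $K$-theory of $X$ the class $[\cL_\rho]-1$ is nilpotent, and
$$[\cL_{\lambda+t\rho}]=[\cL_\lambda]\sum_{k\geq0}\binom tk([\cL_\rho]-1)^k\qquad(t\in\Z).$$
Filter by the dimension of the support. Multiplication by $[\cL_\lambda]$ induces the identity on the graded group. Multiplication by $[\cL_\rho]-1$ lowers the filtration and induces intersection with $c_1(\cL_\rho)$.

Put $j=l(w)-l(v)$. The terms with $k>j$ do not contribute. The coefficient of $\binom tj$ is the coefficient of the Schubert cycle of $v$ in the product of $c_1(\cL_\rho)^j$ with the Schubert cycle of $w$. By Chevalley's formula in cohomology \cite{che}, this is a sum of positive integers indexed by the maximal chains of $[v,w]$.
\end{proof}

\begin{prop}\label{ordinary}
If the ordinary coefficients on a sequence of model chambers have sign certificates, then $\NP=\PP$.
\end{prop}

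\begin{proof}
Let $F\in\GapP$. It suffices to compute $F(x)$ in nondeterministic polynomial time, with the correct value on every accepting branch.

Let $\cD$ be the clean diagram given by Theorem~\ref{universality}, with $m$ strands and $d$ touches, and let $\lambda^0=(2,0,\ldots,2,0)$. Let $\cD_j$ be the initial segment of $\cD$ which ends with the $j$-th touch, with $\cD_0$ empty. Put
$$P_j(t)=\ev\cD_j(z^{\lambda^0+t\rho})\qquad(0\leq j\leq d).$$
Crossings do not change $\ev$, so $P_0=1$ and $P_d(0)=F(x)$. By Proposition~\ref{single} and Lemma~\ref{polynomial}, $P_j$ is a nonzero polynomial of degree $j$.

Let $\kappa$ be the sign of the model chamber of $GL_{m+3}$. If $\kappa t\geq2$, then $\lambda^0+t\rho\in\kappa C_m^+$. Fix such a $t$. Let $\sum_\mu f_\mu z^\mu$ be the polynomial just before the $(j+1)$-th touch, and let $i$ be the letter of this touch. If $P_j(t)\neq0$, then (\ref{evT}) gives
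$$\frac{P_{j+1}(t)}{P_j(t)}=\frac{\sum_\mu f_\mu\mu_i}{\sum_\mu f_\mu}-\frac{\sum_\mu f_\mu\mu_{i+1}}{\sum_\mu f_\mu}.$$
Lemma~\ref{mean} computes both fractions on the right. We can therefore compute $P_1(t),\ldots,P_d(t)$ in turn, abandoning $t$ if one of them is zero. These integers have polynomial bit size, by the bound in the proof of that lemma.

Do this for $t=2\kappa,3\kappa,\ldots,(d^2+d+2)\kappa$. At most $d^2$ of these values are abandoned. So we obtain at least $d+1$ values of $P_d$, and interpolation gives $P_d(0)=F(x)$.
\end{proof}

\begin{rema}
The last step also shows that the numbers $c_{w,v}^\lambda$ with $\lambda$ dominant are $\SP$-hard under Turing reductions, even when $\lambda$ is written in unary.
\end{rema}

\subsection{Equivariant $K$-theory}

A cancellation-free equivariant formula may acquire cancellations under $\ev$. So Proposition~\ref{ordinary} does not apply to it directly. We show that each ordinary coefficient is, up to sign, the multiplicity of one character in a slightly larger equivariant coefficient.

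\begin{prop}\label{equivariant}
If the equivariant coefficients on a sequence $(C_n)$ of model chambers have sign certificates, then $\NP=\PP$.
\end{prop}

\begin{proof}
Let $\kappa$ be the sign of $C_{k+2}$, let $\lambda\in\kappa C_k^{\mathrm{I}}$ and let $w,v\in S_k$. We express $c_{w,v}^\lambda$, up to a known sign, as an equivariant coefficient on $C_{k+2}$. Proposition~\ref{ordinary} then finishes the proof. Put
$$\Lambda=\max_j|\lambda_j|,\qquad\gamma=\kappa(\Lambda+1),\qquad K=\kappa(k+1)(2\Lambda+1).$$
We use the following consequence of (\ref{operators}). Suppose that $e$ lies strictly between $p$ and $a$. Then $z_i^ez_{i+1}^{p+a-e}$ has coefficient $\operatorname{sign}(p-a)$ in $T_i^0(z_i^pz_{i+1}^a)$, and coefficient $0$ in $T_i^1(z_i^pz_{i+1}^a)$.

\smallskip

Let $w$ and $v$ act on the positions $2,\ldots,k+1$. A reduced word for $w$, followed by the letters $1,2,\ldots,k$, is a reduced word for some $w^+\in S_{k+1}$. We claim that
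\begin{equation}\label{forget}
q_{w^+,v}^{(K,\lambda)}\Big(\gamma,\ldots,\gamma,\ K-k\gamma+\sum_j\lambda_j\Big)=\kappa^k\,c_{w,v}^\lambda .
\end{equation}
Apply Theorem~\ref{willems} and consider a monomial obtained after the letters of $w$. Its first exponent is $K$, and the others lie in $[-\Lambda,\Lambda]$. The appended letter $j$ is the last one acting on position $j$, so it must leave the exponent $\gamma$ there. By induction on $j$, it acts on exponents $(p,a)$ with
$$|a|\leq\Lambda,\qquad \kappa p\geq(k+2-j)(2\Lambda+1).$$
Hence $\gamma$ lies strictly between $p$ and $a$. So this letter must act by $T_j^0$, and it contributes the factor $\kappa$. Each monomial of $q_{w,v}^\lambda$ is thus counted once with the factor $\kappa^k$, which proves (\ref{forget}).

If $C_{k+2}$ has type I, add an idle first strand with exponent $K$. The weight $(K,K,\lambda)$ lies in $C_{k+2}$, and we are done.

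If $C_{k+2}$ has type II, take the weight
$$(K,\lambda_1,\ldots,\lambda_{k-1},-\gamma,K)\in C_{k+2}.$$
Put the letter $k+1$ in front of the word of $w^+$. The word is still reduced, and no other letter acts on the last position. Prescribe the exponent $K-\gamma-\lambda_k$ in that position. Since $\lambda_k$ lies strictly between $-\gamma$ and $K$, the first letter must act by $T_{k+1}^0$. It contributes the factor $-\kappa$ and leaves the exponents $(K,\lambda)$ in the first $k+1$ positions. By (\ref{forget}) we obtain an equivariant coefficient equal to $-\kappa^{k+1}c_{w,v}^\lambda$.
\end{proof}

\section{Arbitrary Weyl chambers}\label{chambers}

\subsection{Passing to a subset of the coordinates}

The next lemma holds for any root system with Weyl group $W$.

\begin{lemm}\label{levi}
Let $W_J$ be a standard parabolic subgroup, and let $u$ be of minimal length in $W_Ju$. For $w,v\in W_J$ and every weight $\lambda$,
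$$q_{wu,\,vu}^\lambda=q_{w,v}^{u\lambda}.$$
\end{lemm}

\begin{proof}
Apply Theorem~\ref{willems} to a reduced word for $u$ followed by a reduced word for $w$. If $\epsilon$ omits a letter of $u$, then $\delta(\epsilon)\in W_Ju'$ with $l(u')<l(u)$, so $\delta(\epsilon)\neq vu$. Otherwise the first letters send $z^\lambda$ to $z^{u\lambda}$. In that case $\delta(\epsilon)=vu$ exactly when the remaining part of $\epsilon$ has Demazure product $v$.
\end{proof}

A chamber $C$ of $GL_n$ is a total order on the coordinates. Any $k$ coordinates, read from left to right, inherit an order. They define a chamber $C'$ of $GL_k$, which we call a \emph{pattern} of $C$.

Every weight of $C'$ extends to a weight of $C$, by repeating some of its entries. Let $u$ move the chosen coordinates to the first $k$ positions, preserving their order and that of the others. By Lemma~\ref{levi}, every $q_{w,v}^{\lambda'}$ with $\lambda'\in C'$, multiplied by a known monomial, is a Chevalley coefficient of a weight in $C$.

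We also use the symmetry $\lambda\mapsto\lambda^*=(-\lambda_n,\ldots,-\lambda_1)$, $s_i\mapsto s_{n-i}$ of the Dynkin diagram. By Theorem~\ref{willems} it satisfies $q_{w^*,v^*}^{\lambda^*}(\mu^*)=q_{w,v}^\lambda(\mu)$.

\begin{lemm}\label{ramsey}
Let $k\geq3$ and $n\geq9k^2$. Let $C\neq\pm C_n^+$ be a chamber. One can find in polynomial time a pattern $C'$ of $C$ on $k$ coordinates such that $C'$ or $(C')^*$ is a model chamber.
\end{lemm}

\begin{proof}
Choose a weight of $C$ with distinct entries, and a longest monotone subsequence of it. By the Erd\H{o}s--Szekeres theorem this subsequence has at least $3k$ terms. The statement is invariant under $C\mapsto-C$, so we may assume that the subsequence is decreasing.

Since $C\neq\pm C_n^+$, there is an entry $e$ outside the subsequence. Suppose that $\alpha$ terms of the subsequence lie to the left of $e$, and that $\beta$ terms are larger than $e$. By maximality $\alpha\neq\beta$. Replacing $C$ by $C^*$ if necessary, we may assume $\beta<\alpha$. The subsequence then splits into three parts:
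\begin{itemize}
\item $G_1$, the terms to the left of $e$ which are larger than $e$;
\item $G_2$, the terms to the left of $e$ which are smaller than $e$;
\item $G_3$, the terms to the right of $e$, all smaller than $e$.
\end{itemize}
The part $G_2$ is nonempty, and one of the three parts has at least $k$ terms.

If it is $G_1$, take $k-2$ of its terms, one term of $G_2$, and $e$. The pattern is $C_k^{\mathrm{I}}$. If it is $G_2$, take $k-1$ of its terms and $e$. The pattern is $C_k^{\mathrm{II}}$. If it is $G_3$, take one term of $G_2$, the entry $e$, and $k-2$ terms of $G_3$. The pattern is $(C_k^{\mathrm{I}})^*$.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $(C_n)$ be a sequence of chambers such that $C_n\neq\pm C_n^+$ for all large $n$. The following statements are equivalent.
\begin{enumerate}
\item[$(i)$] The equivariant coefficients $q_{w,v}^\lambda(\mu)$ on $(C_n)$ have sign certificates.
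\item[$(ii)$] The ordinary coefficients $c_{w,v}^\lambda$ on $(C_n)$ have sign certificates.
\item[$(iii)$] $\NP=\PP$.
\end{enumerate}
In particular, if $\NP\neq\coNP$, there is no cancellation-free Chevalley formula on $(C_n)$, either in equivariant or in ordinary $K$-theory.
\end{theo}

\begin{proof}
Both functions are in $\GapP$, so $(iii)$ implies $(i)$ and $(ii)$.

Conversely, fix $n_0$ such that $C_n\neq\pm C_n^+$ for $n\geq n_0$. For each $k\geq3$, apply Lemma~\ref{ramsey} to $C_n$ with $n=\max(9k^2,n_0)$. This yields a sequence of model chambers. By Lemma~\ref{levi} and the symmetry $*$, the ordinary and equivariant coefficients on this sequence reduce in polynomial time to those on $(C_n)$, with the same values. So sign certificates pass from $(C_n)$ to the model chambers. Propositions~\ref{equivariant} and~\ref{ordinary} now show that each of $(i)$ and $(ii)$ implies $(iii)$.
\end{proof}

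By Remark~\ref{LS}, the two chambers excluded from Theorem~\ref{main} do have sign certificates.

\begin{exem}
The theorem applies to $C_n=s_{n-1}C_n^+$. A weight of this chamber has a nonnegative pairing with every positive coroot but one.
\end{exem}

\begin{rema}
The proof of Lemma~\ref{mean} uses exponentially large entries, so it relies on the binary encoding of weights. The path rules for $\pm C_n^+$ have certificates of polynomial size in this same encoding. We do not know whether Theorem~\ref{main} holds for every sequence of chambers when weights are written in unary. Theorem~\ref{universality} and Corollary~\ref{small} do not depend on the encoding.
\end{rema}

\section{Other classical groups}\label{classical}

Let $G_n$ be of type $B_n$, $C_n$ or $D_n$, with the usual coordinates $\varepsilon_1,\ldots,\varepsilon_n$ and dominant chamber $C^+$. The definitions of Section~\ref{notation} carry over, with signed permutations in place of permutations. Each $G_n$ has a Levi subgroup of type $A_{n-1}$, so Theorem~\ref{universality} holds for $G_n$ as it stands. In types $B$ and $C$, let $s_n$ be the reflection which changes the sign of $\varepsilon_n$.

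\begin{theo}\label{BCD}
The conclusion of Theorem~\ref{main} holds for every sequence of chambers of $G_n$ which, for all large $n$, avoids $\pm C^+$ in type $D$, and avoids $\pm C^+$ and $\pm s_nC^+$ in types $B$ and $C$.
\end{theo}

\begin{proof}
Let $n\geq4$ and write the chamber as $u_0C^+$. The roots
$$u_0(\varepsilon_1-\varepsilon_2),\ \ldots,\ u_0(\varepsilon_{n-1}-\varepsilon_n),\ u_0(\varepsilon_{n-1}+\varepsilon_n)$$
form a base of the root system $\{\pm\varepsilon_i\pm\varepsilon_j : i \neq j\}$ of type $D_n$. By hypothesis they are neither all positive nor all negative. Removing one of the last two roots gives two overlapping chains of type $A_{n-1}$. So one of these chains contains both a positive and a negative root.

This chain spans a parabolic subsystem $\Psi$ of the root system of $G_n$. The positive roots of $G_n$ induce a positive system on $\Psi$, which identifies $\Psi$ with the root system of $GL_n$. The chain then determines a chamber $C'\neq\pm C_n^+$ of $GL_n$.

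Consider the weights $u_0(\nu_1,\ldots,\nu_{n-1},0)$, with integers $\nu_1\geq\cdots\geq\nu_{n-1}\geq0$. They lie in $u_0C^+$. Their pairings with the coroots of the chain take all nonnegative integer values. So they realize every weight of $C'$, up to a central character.

Finally choose $u\in W$ which sends the simple roots of the induced positive system of $\Psi$ to a set $J$ of simple roots of $G_n$. Then $u$ is of minimal length in $W_Ju$. By Lemma~\ref{levi} and Theorem~\ref{willems}, the coefficients on $C'$ occur among those on $u_0C^+$. All these choices take polynomial time, and Theorem~\ref{main} applies to the chambers $C'$. The implications from $\NP=\PP$ follow from Theorem~\ref{willems} as before.
\end{proof}

\begin{rema}
In types $B$ and $C$ the two chambers $\pm s_nC^+$ remain open.
\end{rema}

\begin{thebibliography}{99}

\bibitem{bw} G. Brightwell and P. Winkler, \emph{Counting linear extensions}, Order \textbf{8} (1991).

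\bibitem{cp} S. H. Chan and I. Pak, \emph{Computational complexity of counting coincidences}, Theoret. Comput. Sci. (2024).

\bibitem{che} C. Chevalley, \emph{Sur les d\'ecompositions cellulaires des espaces $G/B$}, Proc. Sympos. Pure Math. \textbf{56}, Part 1 (1994).

\bibitem{ffk} S. Fenner, L. Fortnow and S. Kurtz, \emph{Gap-definable counting classes}, J. Comput. System Sci. \textbf{48} (1994).

\bibitem{fl} W. Fulton and A. Lascoux, \emph{A Pieri formula in the Grothendieck ring of a flag bundle}, Duke Math. J. \textbf{76} (1994).

\bibitem{gr} S. Griffeth and A. Ram, \emph{Affine Hecke algebras and the Schubert calculus}, European J. Combin. \textbf{25} (2004).

\bibitem{hy} R. Hodges and H. Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem{ipp} C. Ikenmeyer, I. Pak and G. Panova, \emph{Positivity of the symmetric group characters is as hard as the polynomial time hierarchy}, Int. Math. Res. Not. (2024).

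\bibitem{km} A. Knutson and E. Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004).

\bibitem{lenart} C. Lenart, \emph{A $K$-theory version of Monk's formula and some related multiplication formulas}, J. Pure Appl. Algebra \textbf{179} (2003).

\bibitem{lp} C. Lenart and A. Postnikov, \emph{Affine Weyl groups in $K$-theory and representation theory}, Int. Math. Res. Not. (2007).

\bibitem{lesh} C. Lenart and M. Shimozono, \emph{Equivariant $K$-Chevalley rules for Kac--Moody flag manifolds}, Amer. J. Math. \textbf{136} (2014).

\bibitem{lise} P. Littelmann and C. S. Seshadri, \emph{A Pieri--Chevalley type formula for $K(G/B)$ and standard monomial theory}, in Studies in memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003.

\bibitem{mathieu} O. Mathieu, \emph{Positivity of some intersections in $K_0(G/B)$}, J. Pure Appl. Algebra \textbf{152} (2000).

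\bibitem{pak} I. Pak, \emph{What is a combinatorial interpretation?}, Proc. Sympos. Pure Math. \textbf{110} (2024).

\bibitem{pp} V. Pilaud and M. Pocchiola, \emph{Multitriangulations, pseudotriangulations and primitive sorting networks}, Discrete Comput. Geom. \textbf{48} (2012).

\bibitem{pr} H. Pittie and A. Ram, \emph{A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle}, Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999).

\bibitem{valiant} L. G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. \textbf{8} (1979).

\bibitem{wil} M. Willems, \emph{A Chevalley formula in equivariant $K$-theory}, J. Algebra \textbf{308} (2007).

\bibitem{williamson} G. Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. \textbf{30} (2017).

\end{thebibliography}

\end{document}
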